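\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1:}}

\begin{document}

\title{Maximal Unipotent Monodromy for Complete Intersections in Flag Manifolds and Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mirror symmetry is formulated near degenerations of Calabi--Yau (CY) manifolds with maximal unipotent monodromy. Lian, Todorov and Yau constructed such degenerations for the CY complete intersections in a toric variety which come from a partition of its boundary. We extend their theorem to every smooth complete spherical variety. In particular it holds for all CY complete intersections in all flag manifolds $G/P$. For flag manifolds we prove more. Complete intersections of any multidegree, in any Lie type, have a degeneration with Hodge--Tate limit. Every power of the logarithm of its monodromy has the largest rank that the Hodge numbers permit. An example shows that the partition cannot be omitted in general, even for smooth toric varieties.
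\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General Remarks}

When a family $X_t$ of $n$ dimensional algebraic manifolds degenerates at $t=0$, the first invariant of the degeneration is the Jordan form of the monodromy on $H^n(X_t)$. Its blocks have size at most $n+1$. The monodromy is called maximal unipotent if this size occurs. For CY manifolds such a degeneration is the starting point of mirror symmetry, but it need not exist \cite{Ro}.

Lian, Todorov and Yau \cite{LTY} proved existence in the following situation. Let $V$ be a smooth complete toric variety whose ray generators span a reflexive polytope, and let $\pi_1,\dots,\pi_k$ be a partition of the rays. If $F_1=\dots=F_k=0$ is smooth of codimension $k$, then the family
\[
tF_i-\prod_{\rho\in\pi_i}x_\rho=0,\qquad i=1,\dots,k,
\]
has maximal unipotent monodromy. Hypersurfaces had been treated in \cite{HLY}. Later work includes \cite{Gr} for nef partitions and \cite{HLZ,HLYY} for anticanonical hypersurfaces in flag manifolds. We prove three results.

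\begin{enumerate}
\item The theorem of \cite{LTY} holds for every smooth complete \emph{spherical} variety, with Brion's anticanonical divisor in place of the toric boundary (Theorem \ref{sph}). No reflexivity or nefness is assumed. On a flag manifold every CY complete intersection comes from a partition, so all of them are covered.

\item In a flag manifold $G/P$ we obtain the optimal Jordan form, and we do not need the CY condition. Complete intersections of every multidegree have a degeneration with Hodge--Tate limit (Theorem \ref{flag}). Its monodromy has exactly
\[
h^{n-p,p}-h^{n-p+1,p-1}
\]
blocks of size $n+1-2p$ for $0\le p\le n/2$, and no others. In particular it has $p_g=h^{n,0}$ blocks of size $n+1$.

\item Without the partition the theorem of \cite{LTY} is false, even for big and base point free divisors on a smooth projective toric variety (Theorem \ref{ex}).
\end{enumerate}

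The second result is the main one, and the first is deduced from it. We do not construct a semistable model. We degenerate the equations in many small steps and follow the class of the variety in a Grothendieck ring, until only Schubert cells remain.

\subsection{Description of the Paper}

In \textbf{Section 2} we fix notations and recall two facts about limit mixed Hodge structures.

In \textbf{Section 3} we review the motivic nearby fiber and show how to replace a chain of degenerations by a single one.

In \textbf{Section 4} we construct the Hodge--Tate degenerations in flag manifolds.

In \textbf{Section 5} we treat CY complete intersections in spherical varieties and give the counterexample.

In \textbf{Section 6} we compare the results with earlier work and say what remains open.

\section{Basic Definitions and Notations}

\subsection{Monodromy and Limit Mixed Hodge Structures}

We work over $\mathbb{C}$. An \emph{arc} in a vector space $S$ is a polynomial map $\A^1\to S$. A \emph{degeneration} is an algebraic family $X_t$ of complete varieties which is smooth of pure dimension $n$ for small $t\ne0$. We write $N$ for the logarithm of the unipotent part of the monodromy on $H^n(X_t,\Q)$, and $\cF$ for Hodge filtrations. Each $H^j(X_t)$ has a limit mixed Hodge structure \cite{Sch}.

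\begin{definition}
The degeneration has \emph{maximal unipotent monodromy} if $N^n\neq0$, or equivalently if the type $(n,n)$ occurs in the limit of $H^n$. It is \emph{Hodge--Tate} if only types $(p,p)$ occur in the limits of all the $H^j$.
\end{definition}

\begin{proposition}\label{jordan}
For every degeneration and every $a\ge1$,
\[
\operatorname{rank}N^a\le\sum_p\min(h^{p,n-p},h^{p-a,n-p+a}).
\]
For a Hodge--Tate degeneration equality holds for all $a$. In that case the Jordan form of $N$ consists of $h^{n-p,p}-h^{n-p+1,p-1}$ blocks of size $n+1-2p$, for $0\le p\le n/2$.
\end{proposition}

\pf{Proposition \ref{jordan}} Let $I^{p,b}$ be Deligne's bigrading of the limit, and put $H_p=\bigoplus_bI^{p,b}$. Then $\dim H_p=h^{p,n-p}$ and $NH_p\subset H_{p-1}$. This gives the inequality. In the Hodge--Tate case $H_p$ has weight $2p$. So the $H_p$ are the weight spaces of a representation of $\mathfrak{sl}_2$ with lowering operator $N$, and the other assertions follow. $\blacksquare$

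\begin{lemma}\label{two}
Let $\mathbb V$ be a polarizable variation of Hodge structure of geometric origin on a dense open subset of the $(x,t)$-plane. Let $\psi_t\mathbb V$ be the variation of its limits at $t=0$, defined for general $x$. For $m\gg0$, the limit of $\mathbb V|_{t=x^m}$ at $x=0$ has the same Hodge numbers as the limit of $\operatorname{Gr}^W\psi_t\mathbb V$ at $x=0$.
\end{lemma}

\pf{Lemma \ref{two}} Put $t=x^{m-1}t'$. For $m\gg0$ the variation is defined off $xt'=0$ near the origin. After extracting roots of the same order from $x$ and $t'$, the local monodromies are unipotent. The substitution then has no effect on the graded pieces of the limit at $t'=0$. Let $N_1,N_2$ be the logarithms around $t'=0$ and $x=0$, and let $\cF$ be the limit Hodge filtration at the origin.

The limit along $t'=x$ is $(W(N_1+N_2),\cF)$, and $W(N_1)$ is a filtration of it by mixed Hodge substructures. By Cattani and Kaplan \cite{CK}, $W(N_1+N_2)$ induces on each graded piece of $W(N_1)$ the monodromy filtration of $N_2$. So these graded pieces are the limits of the pieces of $\operatorname{Gr}^W\psi_t\mathbb V$. $\blacksquare$

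\subsection{Flag Manifolds}

Let $G$ be a simply connected semisimple group, $B$ a Borel subgroup and $\cB=G/B$. A \emph{flag manifold} is a quotient $G/P$ with $P\supset B$. Its $B$-orbits are the Schubert cells. Those of $\cB$ are written $C_w$, with $w$ in the Weyl group. The simple roots and the fundamental weights are $\alpha_i$ and $\omega_i$.

For a dominant weight $\lambda$, let $L_\lambda$ be the line bundle on $\cB$ for which $S_\lambda=H^0(\cB,L_\lambda)$ is dual to the simple module of highest weight $\lambda$. A line bundle on $G/P$ with a nonzero section is globally generated. It pulls back to some $L_\lambda$ and has the same sections.

\section{Review of the Motivic Nearby Fiber}

\subsection{The Formula for the Nearby Fiber}

Let $q$ be the class of $\A^1$. For a variety $Y$ put
\[
\cM(Y)=K_0(\mathrm{Var}_Y)\otimes_{\mathbb Z[q]}\Q(q).
\]
These rings have inverse images $\pi^*$ and direct images $\pi_!$, which satisfy the projection formula. An equality in $\cM(Y)$ can be checked on the pieces of a stratification of $Y$. A condition in square brackets denotes the class of the variety that it defines.

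Let $t$ be the coordinate of $\Gm$. The nearby fiber of Denef and Loeser extends to a $\Q(q)$-linear map
\[
\psi:\cM(Y\times\Gm)\to\cM(Y);
\]
see \cite{Bi} and \cite[\S3]{GLM}. We forget its monodromy action. Its Hodge realization is Saito's nearby cycle functor \cite[\S3]{GLM}. It is computed as follows.

Let $\cW$ be a smooth variety with a morphism to $Y\times\Gm$. Choose a smooth $\overline\cW\supset\cW$, proper over $Y$, whose boundary $\bigcup E_a$ is a simple normal crossing divisor. For a set $A$ of components, let $E_A^\circ$ be the set of points lying on exactly these components. Let $U_A\to E_A^\circ$ be the product of their punctured normal bundles. The leading term of $t$ is a unit $t_A$ on $U_A$. Then
\begin{equation}\label{psi}
\psi[\cW]=\sum_A(-1)^{|A|-1}\,[\{t_A=1\}\subset U_A],
\end{equation}
where $A$ runs over the nonempty sets of components along which $t$ has a zero.

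In \cite{GLM} this formula is given when $t$ has no points of indeterminacy. One reaches that case by finitely many blow-ups of intersections $E_a\cap E_b$, where $E_a$ is a zero and $E_b$ is a pole of $t$. Such a blow-up does not change the right side of (\ref{psi}). Indeed, new terms appear only if $t$ vanishes on the exceptional divisor $E$. They then come in pairs $A\cup\{E\}$ and $A\cup\{E,E_a\}$ with opposite signs, and both torus bundles are identified with $U_{A\cup\{E_a,E_b\}}$, compatibly with the leading term of $t$.

By (\ref{psi}), the map $\psi$ commutes with proper direct images, with smooth inverse images, and with external products by classes independent of $t$. It fixes the classes independent of $t$.

\subsection{Chains of Degenerations}

For a vector space $S$, let $\cM(Y|S)$ be the quotient of $\cM(Y\times S)$ by the classes supported over proper closed subsets of $S$.

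\begin{definition}
A \emph{step} is a dominant morphism $\varphi:S'\times\A^1\to S$, where $S'$ is a vector space. It acts by $\psi\circ\varphi^*:\cM(Y|S)\to\cM(Y|S')$. A \emph{specialization} $\sigma$ of $S$ is a finite chain of steps beginning with $S$. It acts by the composite map, also denoted by $\sigma$.
\end{definition}

The action is well defined: if $Z\subsetneq S$ is closed, then the closure of $\varphi^{-1}(Z)\cap\{t\neq0\}$ does not contain $S'\times0$. Given specializations $\sigma_1,\sigma_2$ of $S_1,S_2$, let $\sigma_1\times\sigma_2$ be the specialization of $S_1\times S_2$ which performs the steps of $\sigma_1$ on the first factor and then those of $\sigma_2$ on the second.

For a variety $\cW$ over $S$ and an arc $\gamma$ in $S$, put
\[
e_\gamma[\cW]=\sum_{j,a,b}(-1)^j\,h^{a,b}\Bigl(\lim_{t\to0}H^j_c(\cW_{\gamma(t)})\Bigr)u^av^b .
\]
This extends to $e_\gamma:\cM(S)\to\Q(u,v)$, with $q\mapsto uv$.

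\begin{proposition}\label{arc}
Let $\beta_1,\dots,\beta_l\in\cM(S)$. Suppose that one specialization $\sigma$ satisfies $\sigma(\beta_i)=R_i(q)\in\Q(q)$ for all $i$. Then every dense open set $S^\circ\subset S$ meets an arc $\gamma$ such that $e_\gamma(\beta_i)=R_i(uv)$ for all $i$.
\end{proposition}

\pf{Proposition \ref{arc}} We use induction on the number of steps. If there are none, take a general constant arc. Otherwise let $\varphi:S'\times\A^1\to S$ be the first step. Shrink $S^\circ$ so that on it the Hodge realizations of the $\beta_i$ are combinations of polarizable variations $\mathbb V$.

Choose a dense open $S'^\circ\subset S'$ such that $\varphi^{-1}(S^\circ)$ contains all points with $t\ne0$ in a neighborhood of $S'^\circ\times0$. Over $S'^\circ$, the classes $\beta_i'=\psi\varphi^*\beta_i$ are realized by the same combinations of the variations $\operatorname{Gr}^W\psi_t\varphi^*\mathbb V$. By induction some arc $\gamma'$ meets $S'^\circ$ and has $e_{\gamma'}(\beta_i')=R_i(uv)$. By Lemma \ref{two} we can take $\gamma(x)=\varphi(\gamma'(x),x^m)$ with $m\gg0$. $\blacksquare$

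\section{The Jordan Normal Form for Complete Intersections in Flag Manifolds}

\subsection{Statement of the Theorem and of Three Lemmas}

\begin{theorem}\label{flag}
Let $L_1,\dots,L_k$ be globally generated line bundles on a flag manifold $Y$. There is an arc $(f_1(t),\dots,f_k(t))$ in $\bigoplus H^0(Y,L_i)$ with the following properties. For small $t\ne0$ the divisors $D_{i,t}=\{f_i(t)=0\}$ are smooth and transversal. For every $A\subset\{1,\dots,k\}$ the degeneration $\bigcap_{i\in A}D_{i,t}$ is Hodge--Tate. In particular its monodromy has the Jordan form of Proposition \ref{jordan}.
\end{theorem}

For a flag manifold $Y$, let $\cT(Y)\subset\cM(Y)$ be the $\Q(q)$-span of the Schubert cells. Let $S$ be a $G$-module. A class in $\cM(Y\times S)$ is \emph{equivariant} if it is a combination of $G$-varieties mapping equivariantly to $Y\times S$. The basic example is
\[
\theta_f=[f\ne0]\in\cM(Y\times H^0(Y,L)),
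\]
where $f$ is the universal section of a line bundle $L$.

\begin{definition}
Let $\sigma$ be a specialization of $S$. An equivariant class $\beta\in\cM(Y\times S)$ is \emph{$\sigma$-tame} if for every $c\in\cT(Y)$ the class $\sigma(c\beta)$ is the inverse image of an element of $\cT(Y)$.
\end{definition}

The $\sigma$-tame classes form a vector space which contains $1$. Call a dominant weight $\lambda$ \emph{small} if $\langle\lambda,\alpha^\vee\rangle\le2$ for every root $\alpha$. The proof of Theorem \ref{flag} rests on three lemmas.

\begin{lemma}\label{formal}
\textbf{i.} If $\beta_i\in\cM(Y\times S_i)$ is $\sigma_i$-tame for $i=1,2$, then $\beta_1\beta_2\in\cM(Y\times S_1\times S_2)$ is $(\sigma_1\times\sigma_2)$-tame.

\textbf{ii.} If $\pi:Y'\to Y$ is a projection of flag manifolds, then $\pi_!$ preserves $\sigma$-tameness. An equivariant class $\beta$ is $\sigma$-tame if $\pi^*\beta$ is.
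\end{lemma}

\begin{lemma}\label{small}
If $\lambda$ is small, then $\theta_f\in\cM(\cB\times S_\lambda)$ is tame for some specialization.
\end{lemma}

\begin{lemma}\label{bil}
Let $E,E'$ be globally generated bundles of rank $r$ on $Y$, with a perfect pairing into a globally generated line bundle $L$. Let $m>\dim Y$. There is a specialization of $H^0(L)$ which carries $c\,\theta_f$ to
\begin{equation}\label{exp}
c\sum_{i=1}^m q^{r(i-1)}\,[\langle s_i,s_i'\rangle\ne0]\prod_{j<i}[s_j=0][s_j'=0].
\end{equation}
Here $s_i\in H^0(E)$ and $s_i'\in H^0(E')$ are independent variables. The class $c$ on $Y$ is arbitrary, and may depend on parameters other than $f$.
\end{lemma}

\subsection{Proofs of the Lemmas}

\pf{Lemma \ref{formal}} Let $O\subset Y$ be an open set over which $G\to Y$ has a section $g$. The automorphism $(y,s)\mapsto(y,g(y)s)$ of $O\times S_2$ turns $\beta_2$ into the inverse image of a class on $S_2$. It does not change classes independent of $s$. Since $\psi$ commutes with external products, the steps of $\sigma_1$ commute with multiplication by $\beta_2$. Thus they carry $c\beta_1\beta_2$ to $c'\beta_2$ with $c'\in\cT(Y)$. Applying $\sigma_2$ proves \textbf{i}.

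The map $\pi$ is smooth and proper, and $\pi^*$ and $\pi_!$ preserve the spans of Schubert cells. So the first assertion of \textbf{ii} follows from
\[
\sigma(c\,\pi_!\beta)=\pi_!\sigma(\pi^*c\cdot\beta).
\]
The second follows because $\pi_!\pi^*$ is multiplication by a nonzero polynomial in $q$. $\blacksquare$

\pf{Lemma \ref{small}} A line bundle on an affine space has a fiber coordinate $y$, unique up to a constant factor. On its total space we therefore have well defined classes
\[
1,\qquad\delta=[y=0],\qquad\kappa=[\eta^2=y].
\]
Here $\eta\in\A^1$ is a new variable, so that $\kappa$ is the class of a double cover. Let $\mathbf L$ be the total space of $L_\lambda$, and let $1_w,\delta_w,\kappa_w\in\cM(\mathbf L)$ be these classes over $C_w$.

Number the Weyl group orbit of $\lambda$ as $\mu_1,\dots,\mu_M$, so that $\mu_a<\mu_b$ implies $a<b$. Let $p_a\in S_\lambda$ be the coordinate along the weight $\mu_a$ of $S_\lambda^\vee$. Say that $w$ has \emph{level} $a$ if $w\lambda=\mu_a$. Since $B$ raises weights, $p_a$ has no zeros on cells of level $a$ and vanishes on cells of level $>a$. Also, the closure of a cell of level $a$ consists of cells of level $\ge a$.

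Let $\cN_a$ be the span of all the $1_w$ and of the $\delta_w,\kappa_w$ of level $\ge a$. For $\beta\in\cM(\mathbf L)$, let $\Psi_a\beta$ be the nearby fiber of the inverse image of $\beta$ under $(y,t)\mapsto p_a+ty$. We will show that
\begin{equation}\label{claim}
\Psi_a\cN_a\subset\cN_{a+1}.
\end{equation}
This implies the lemma. The evaluation map $\mathrm{ev}:\cB\times S_\lambda\to\mathbf L$ is smooth, so the step $f=p_a+tF$, with $F\in S_\lambda$, carries $\mathrm{ev}^*\beta$ to $\mathrm{ev}^*\Psi_a\beta$. Performing these steps for $a=1,\dots,M$ carries $[C_w]\theta_f=\mathrm{ev}^*(1_w-\delta_w)$ into $\mathrm{ev}^*\cN_{M+1}$, which is the span of the Schubert cells.

\medskip
\textbf{1.} \emph{Cells of level $>a$.} The operator $\Psi_a$ fixes every $1_w$. If $w$ has level $>a$ it also fixes $\delta_w$. For $\kappa_w$ we get the family $\eta^2=ty$. Its part $y=0$ is independent of $t$. On the rest $t=\eta^2/y$, and the only zero component in $\PP^1\times\A^1$ is $\eta=0$. By (\ref{psi}) it contributes $[\eta^2=y\neq0]$. Hence $\Psi_a\kappa_w=\kappa_w$.

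\medskip
\textbf{2.} \emph{Cells of level $a$.} Let $Z\to\overline{C_w}$ be the Bott--Samelson resolution for a reduced word $w=s_{i_1}\cdots s_{i_l}$ \cite{Dem}. The complement of $C_w$ in $Z$ is a simple normal crossing divisor $Z_1\cup\dots\cup Z_l$, and
\[
\operatorname{div}p_a=\sum b_jZ_j,\qquad b_j=\langle\lambda,s_{i_l}\cdots s_{i_{j+1}}\alpha_{i_j}^\vee\rangle\in\{0,1,2\}.
\]
We compute $\Psi_a\delta_w$ and $\Psi_a\kappa_w$ on $Z$ and then take direct images.

Each stratum $Z_A^\circ$ is the subspace $\{z_j=0,\ j\in A\}$ of a standard chart $\A^l\subset Z$, in which the boundary is $\prod_{j\in A}z_j=0$. Trivialize $L_\lambda$ on this chart so that $p_a=z^b=\prod_{j\in A}z_j^{b_j}$. Our two families are
\[
z^b+ty=0\qquad\text{and}\qquad z^b+ty=\eta^2z^b,
\]
with $z_j\ne0$ for $j\in A$. Their parts $y=0$ are independent of $t$. On their parts $y\neq0$ we have
\[
t=-z^b/y\qquad\text{and}\qquad t=z^b(\eta^2-1)/y.
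\]
We apply (\ref{psi}) with $\overline\cW=\A^l\times\A^1$ and $\overline\cW=\A^l\times\A^1\times\PP^1$ respectively.

For $A=\emptyset$ the nearby fibers are the constants $0$ and $2$, which give multiples of $1_w$. For $A\ne\emptyset$ they vanish over $Z_A^\circ$ unless $b_j>0$ for all $j\in A$. In that case a monomial change of variables in $\Gm^A$ turns $z^b$ into $x^e$, where $e=\gcd(b_j:j\in A)\in\{1,2\}$. Up to factors $\pm(q-1)^{|A|-1}$, the terms of (\ref{psi}) over $Z_A^\circ$ are the following classes on $y\ne0$, where $x,\zeta\in\Gm$:
\[
\begin{array}{c|ccc}
 & {[x^e=-y]} & {[x^e\zeta=y]} & {[x^e(\eta^2-1)=y]}\\ \hline
e=1 & 1 & q-1 & q-2\\
e=2 & \kappa & q-1 & q-1-\kappa
\end{array}
\]
The middle column comes from the components $\eta=\pm1$. For the last entry put $\xi=x\eta$. The equation becomes $(\xi-x)(\xi+x)=y$, with the locus $x=0$ removed.

Thus over $Z_A^\circ$ both nearby fibers are combinations of $1,\delta,\kappa$. For $A\neq\emptyset$ they are zero unless $p_a$ vanishes on $Z_A^\circ$.

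\medskip
\textbf{3.} \emph{Direct images.} The stratum $Z_A^\circ$ parametrizes chains of points of $\cB$ which start at the base point and have successive relative positions $s_{i_j}$, $j\notin A$. It maps to $\cB$ by the end point.

Consider the pairs $(x,x')$ in simple relative position $s$ with $x\in C_v$, as a variety over $\cB$ through $x'$. If $vs>v$, this variety is $C_{vs}$. Otherwise it is the disjoint union of $C_{vs}\times\A^1$ and $C_v\times\Gm$. By induction $Z_A^\circ$ is a disjoint union of pieces $C_v\times\A^i\times\Gm^j$, each mapping to $\cB$ by the first projection (compare \cite{Deo}).

On such a piece the fiber coordinates coming from $Z_A^\circ$ and from $C_v$ differ by a unit $u$. This unit is a constant times a Laurent monomial. The classes $1$ and $\delta$ have direct images $q^i(q-1)^j1_v$ and $q^i(q-1)^j\delta_v$. If $u$ is a square, then $[\eta^2=uy]$ has direct image $q^i(q-1)^j\kappa_v$. If not, we may change variables so that $u$ is a coordinate of $\Gm^j$, and the direct image is $q^i(q-1)^j1_v$.

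When $p_a$ vanishes on $Z_A^\circ$, every $v$ that occurs has level $>a$. This proves (\ref{claim}) and Lemma \ref{small}. $\blacksquare$

\pf{Lemma \ref{bil}} Let $Q=\sum_{i=1}^rx_ix_i'$ on $\A^{2r}$. We first show that on $\A^{2r}\times\A^1$
\begin{equation}\label{quad}
\psi[Q+ty=0]=[Q=0]-q^r[x=x'=0][y\ne0].
\end{equation}
The part $y=0$ is independent of $t$. On the rest $t=-Q/y$. Blow up the origin of $\A^{2r}$ and apply (\ref{psi}). Over the smooth points of $Q=0$ we get $1$. Over the origin we get
\begin{align*}
[Q=-y]-[Q=0,\ (x,x')\ne0]&=(q^r-1)q^{r-1}-(q^r-1)(q^{r-1}+1)\\
&=1-q^r.
\end{align*}
This proves (\ref{quad}).

Now take the step $f=\langle s_1,s_1'\rangle+tF$, with $F\in H^0(L)$. Locally on $Y$ the evaluation maps split. So the values of $s_1,s_1',F$ are part of a system of linear coordinates on the parameter space, and the pairing is $Q$. By (\ref{quad}) and compatibility with external products, the step carries $c\,\theta_f$ to
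\[
c\bigl([\langle s_1,s_1'\rangle\ne0]+q^r[s_1=0][s_1'=0]\,\theta_F\bigr).
\]
Repeat with $F$ in place of $f$. After $m$ steps we obtain (\ref{exp}) and a remainder supported where all the $s_i$ vanish. Since $m>\dim Y$, general sections $s_1,\dots,s_m$ have no common zero. So the remainder is supported over a proper closed subset of the parameter space. $\blacksquare$

\subsection{The Fundamental Weights}

In the classical types every fundamental weight is small. For the exceptional types we use the following property of Dynkin diagrams. The nodes have a total order $\prec$ such that, whenever $\omega_j$ is not small, there is a subdiagram $J_j$ of type $A$ which consists of nodes preceding $j$ and satisfies
\begin{equation}\label{string}
\omega_a+\omega_b-\sum_{i\in J_j}\alpha_i=\omega_j .
\end{equation}
Here $a\preceq b$ are the two ends of $J_j$, which coincide if $|J_j|=1$. Equation (\ref{string}) says that $j$ is the only node outside $J_j$ adjacent to it, and that $\langle\sum_{i\in J_j}\alpha_i,\alpha_j^\vee\rangle=-1$.

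The table gives such orders in Bourbaki's numbering. The nodes before the semicolon are the small ones, that is, those with coefficient at most $2$ in the highest coroot. The simple factors of $G$ may be put in any order.
\[
\begin{array}{c|l|l}
G_2&1;\ 2&J_2=\{1\}\\
F_4&1,4;\ 2,3&J_2=\{1\},\ J_3=\{4\}\\
E_6&1,2,3,5,6;\ 4&J_4=\{2\}\\
E_7&1,2,6,7;\ 3,5,4&J_3=\{1\},\ J_5=\{6,7\},\ J_4=\{2\}\\
E_8&1,8;\ 3,7,6,5,4,2&J_3=\{1\},\ J_j=\{j+1,\dots,8\}\text{ for }4\le j\le7,\\
 & &J_2=\{1,3,4,\dots,8\}
\end{array}
\]

Let $Y_j=G/P$, where the simple roots of the Levi subgroup of $P$ are the $\alpha_i$ with $i\prec j$. The bundle $L_{\omega_j}$ descends to $Y_j$. Call the node $j$ \emph{good} if $\theta_f\in\cM(Y_j\times S_{\omega_j})$ is tame for some specialization. We fix one and call it $\sigma_j$.

\begin{lemma}\label{prod}
Let $j_1\preceq\dots\preceq j_m$ be good nodes and let $f_i\in S_{\omega_{j_i}}$ be independent variables. Let $\pi:\cB\to Y$ be a projection which factors through $Y_{j_m}$. Then for every $A\subset\{1,\dots,m\}$ the class $\pi_!\prod_{i\in A}\theta_{f_i}$ is $(\sigma_{j_1}\times\dots\times\sigma_{j_m})$-tame.
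\end{lemma}

\pf{Lemma \ref{prod}} By Lemma \ref{formal}\,\textbf{ii} we may assume that $Y=Y_{j_m}$. By the projection formula our class is then $\pi_!\prod_{i\in A,\,i<m}\theta_{f_i}$ multiplied by $\theta_{f_m}$ or by $1$. Apply induction on $m$ and Lemma \ref{formal}\,\textbf{i}. $\blacksquare$

\begin{proposition}\label{good}
Every node is good.
\end{proposition}

\pf{Proposition \ref{good}} Small nodes are good by Lemmas \ref{small} and \ref{formal}\,\textbf{ii}. Let $j$ be another node, and assume that all preceding nodes are good. Put $r=|J_j|+1$, and let $\pi:\cB\to Y_j$ be the projection.

The subdiagram $J_j$ is a connected component of the diagram of the Levi subgroup. The globally generated bundles $E=\pi_*L_{\omega_a}$ and $E'=\pi_*L_{\omega_b}$ come from the standard representation of the corresponding $SL_r$ and from its dual. Hence they have a perfect pairing into a line bundle $L$.

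A point of $\cB$ determines a complete flag in the fiber of $E$. Let $\ell\subset H$ be its line and its hyperplane. On $\cB$ we have $E/H=L_{\omega_a}$ and $E'/\ell^\perp=L_{\omega_b}$, and $\ell$ is the line bundle of weight $\omega_a-\sum_{i\in J_j}\alpha_i$. So $L=\ell\otimes(E'/\ell^\perp)=L_{\omega_j}$ by (\ref{string}).

Let $s\in S_{\omega_a}=H^0(E)$ and $s'\in S_{\omega_b}=H^0(E')$. On $\cB$ we have $\theta_s=[s\notin H]$ and $\theta_{s'}=[\langle\ell,s'\rangle\neq0]$. We claim that, up to nonzero factors in $\Q(q)$, the classes $\pi_!\theta_s$, $\pi_!\theta_{s'}$ and $\pi_!(\theta_s\theta_{s'})$ are
\begin{equation}\label{three}
[s\ne0],\qquad[s'\ne0],\qquad q^{r-1}[s\ne0][s'\ne0]-[\langle s,s'\rangle\ne0],
\end{equation}
where $s,s'$ are now regarded as sections of $E,E'$.

It is enough to count the pairs $(\ell,H)$, since $\cB$ is a Zariski locally trivial bundle of flag manifolds over the variety of these pairs. Where $s\ne0$, the hyperplanes $H\not\ni s$ form an affine space of dimension $r-1$. This gives the first class, and the second is dual to it. Now let $s$ and $s'$ be nonzero. The lines $\ell\subset H$ with $\langle\ell,s'\rangle\ne0$ form an affine space of dimension $r-2$, unless $H=s'^\perp$, in which case there are none. The hyperplane $s'^\perp$ avoids $s$ exactly when $\langle s,s'\rangle\ne0$. This proves the claim.

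Put $\tau=\sigma_a\times\sigma_b$. By Lemma \ref{prod} the three classes (\ref{three}) are tame for $\sigma_a$, $\sigma_b$ and $\tau$ respectively. By Lemma \ref{formal}\,\textbf{i} and linearity, both $[s=0][s'=0]$ and $[\langle s,s'\rangle\ne0]$ are $\tau$-tame. Therefore the sum in (\ref{exp}) is $(\tau\times\dots\times\tau)$-tame. We take for $\sigma_j$ the specialization of Lemma \ref{bil} followed by $\tau\times\dots\times\tau$. $\blacksquare$

\subsection{Proof of Theorem \ref{flag}}

Trivial bundles may be discarded. Add $d=\dim Y$ very ample bundles $L_{k+1},\dots,L_{k+d}$ to the list, and let $S=\bigoplus_{i=1}^{k+d}H^0(L_i)$. For $A\subset\{1,\dots,k+d\}$ let $D_A\to S$ be the universal intersection. Up to a nonzero polynomial in $q$, the class $[D_A]\in\cM(S)$ is the direct image of
\[
\prod_{i\in A}(1-\theta_{f_i})\in\cM(\cB\times S).
\]

Suppose that a variable $f$ has weight $\lambda=\lambda'+\lambda''$, with $\lambda',\lambda''$ dominant and nonzero. Apply Lemma \ref{bil} with $r=1$, $E=L_{\lambda'}$ and $E'=L_{\lambda''}$. It replaces $\theta_f$ by a multilinear polynomial in classes $\theta_s$ of new independent variables of weights $\lambda'$ and $\lambda''$. After finitely many replacements, all our products become multilinear polynomials in classes $\theta_s$ of fundamental weights.

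Now apply Proposition \ref{good} and Lemma \ref{prod} to the projection of $\cB$ to a point. We obtain one specialization of $S$ which carries every $[D_A]$ into $\Q(q)$. By Bertini's theorem and Proposition \ref{arc}, there is an arc $\gamma$ on which the divisors are generically smooth and transversal, and for which each $e_\gamma[D_A]$ lies in $\Q(uv)$. Being a polynomial, $e_\gamma[D_A]$ is a polynomial in $uv$.

It remains to exclude cancellation between different degrees. Fix $A\subset\{1,\dots,k\}$ and put $X^{(a)}=D_{A\cup\{k+1,\dots,k+a\}}$, restricted to $\gamma$. We show by descending induction on $a$ that $X^{(a)}$ is Hodge--Tate. This is clear if its fibers are finite or empty.

Otherwise let $n'$ be their dimension. For $j<n'$ the Lefschetz theorem embeds the variation $H^j(X^{(a)})$ in $H^j(X^{(a+1)})$, so its limit is Hodge--Tate. Poincar\'e duality gives the same for $j>n'$. Since $e_\gamma[X^{(a)}]$ is a polynomial in $uv$, the limit of $H^{n'}$ is Hodge--Tate too. The case $a=0$ is Theorem \ref{flag}. $\blacksquare$

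\begin{remark}\label{bundles}
If all simple factors of $G$ are classical, Theorem \ref{flag} extends to zero loci of direct sums of globally generated homogeneous bundles $E$ such that $G$ is transitive on each $\PP(E)$. Indeed, Lemmas \ref{formal}--\ref{bil} then show that every $\theta_f$ is tame on every flag manifold on which it is defined. For $s\in H^0(E)$ the class $[s\neq0]$ is a nonzero multiple of the direct image of $\theta_s$ from $\PP(E)$, so it is tame. The proof ends as above.
\end{remark}

\section{Families of CY Manifolds in Spherical Varieties}

\subsection{Introduction to Spherical Varieties}

Let $G$ now be connected and reductive. A normal $G$-variety $V$ is \emph{spherical} if a Borel subgroup $B$ has a dense orbit. Examples are toric varieties, flag manifolds, complete symmetric varieties and equivariant compactifications of reductive groups. We assume that $V$ is smooth and complete of dimension $d$. After passing to a finite cover of $G$, all line bundles can be linearized.

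The $B$-stable prime divisors of $V$ are the $G$-stable ones $V_j$ and the \emph{colors} $D$, which meet the open $G$-orbit. We use two facts; see \cite[\S4]{Br} and \cite[\S\S29--30]{Ti}.

\medskip
\textbf{1.} The divisor $\mathfrak D_V=\sum V_j+\sum m_DD$ is anticanonical, where Brion's integers $m_D>0$ depend only on the open $G$-orbit.

\textbf{2.} There is an equivariant birational morphism $\rho:V'\to V$ with $V'$ smooth, projective and toroidal. The divisors $V_j'$ have simple normal crossings. A closed orbit $Y\subset V'$, of codimension $r$ say, is a flag manifold. It is a component of an intersection of $r$ divisors $V_j'$, and it lies in no color.

\begin{definition}
A \emph{partition} is a decomposition $\mathfrak D_V=A_1+\dots+A_k$ into effective divisors.
\end{definition}

For a toric variety this is a partition of the rays. On a flag manifold the colors freely generate the monoid of effective classes. So there every decomposition of $-K_V$ into effective classes comes from a partition.

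\subsection{Construction of the Family}

\begin{theorem}\label{sph}
Let $V$ be a smooth complete spherical variety and let $A_1,\dots,A_k$ be a partition. Put $S=\bigoplus H^0(V,\cO(A_i))$. There is an arc $s(t)$ in $S$ with the following property. If $F\in S$ defines a nonempty smooth subscheme of dimension $n=d-k\ge1$, then for $m\gg0$ the family
\[
X_t=\{s_1(t)+t^mF_1=\dots=s_k(t)+t^mF_k=0\}
\]
has maximal unipotent monodromy. If $V$ is toric, one can take for $s_i$ the equation of $A_i$, and any $m\ge1$.
\end{theorem}

For $f\in S$ with all $f_i\neq0$, let $X_f$ be the common zero scheme. Put $U_f=\{f_1\cdots f_k\ne0\}$ and $\Omega_f=1/(f_1\cdots f_k)$. Since the product is an anticanonical section, $\Omega_f$ is a $d$-form on $U_f$.

\begin{lemma}\label{res}
We have $\cF^dH^d(U_f)\subset\mathbb C\,\Omega_f$. If $X_f$ is nonempty and smooth of dimension $n$, then the iterated Leray residue $H^d(U_f)\to H^n(X_f)(-k)$ is injective on $\cF^d$.
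\end{lemma}

\begin{lemma}\label{orbit}
There are an arc $s(x)$ in $S$, a geometric variation of mixed Hodge structure $\mathbb Y$ defined for general $x$, and a morphism of variations $H^d(U_{s(x)})\to\mathbb Y_x$ with the following properties. The limit of $\mathbb Y$ at $x=0$ is Hodge--Tate. We have $\cF^{d+1}\mathbb Y=0$, and $\cF^d\mathbb Y_x$ is a line spanned by the image of $\Omega_{s(x)}$.
\end{lemma}

\pf{Lemma \ref{res}} A class in $\cF^d$ is represented by a $d$-form which is logarithmic on a normal crossing compactification. On $V$ this form has at most simple poles, all contained in $f_1\cdots f_k=0$. Hence it is a constant multiple of $\Omega_f$.

The iterated residue is composed of Mayer--Vietoris maps and of the Thom isomorphism of $X_f$, so it is a morphism of mixed Hodge structures. It sends $\Omega_f$ to a holomorphic $n$-form without zeros, whose class is nonzero. $\blacksquare$

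\pf{Lemma \ref{orbit}} Take $V'$ and $Y$ as in fact \textbf{2}. Write $\rho^*A_i=B_i+C_i$, where $B_i\geq0$ is $G$-stable and $C_i$ is a sum of colors. Then $\sum V_j'+\sum C_i=\mathfrak D_{V'}$. By adjunction $\sum C_i|_Y$ is anticanonical on $Y$.

The restriction map
\[
H^0(V',\cO(C_i))\to H^0(Y,\cO(C_i)|_Y)
\]
is equivariant, and it is nonzero because $Y\not\subset C_i$. Its target is a simple module, so it is surjective. Apply Theorem \ref{flag} to the bundles $\cO(C_i)|_Y$, and lift the resulting arc to sections $s_i'(x)$ on $V'$. Multiplying by the equation of $B_i$, we get
\[
s_i(x)\in H^0(V',\rho^*\cO(A_i))=H^0(V,\cO(A_i)).
\]

Let $D_x\subset Y$ be the normal crossing divisor $\prod s_i'(x)=0$, and put
\[
\mathbb Y_x=H^{d-r}(Y\setminus D_x)(-r).
\]
Its weight graded pieces are Tate twists of subquotients of the cohomology of $Y$ and of the intersections in Theorem \ref{flag}. So its limit is Hodge--Tate. Also $\cF^{d+1}\mathbb Y=0$, and $\cF^d\mathbb Y_x=H^0(Y,K_Y+D_x)$ is a line.

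On $V'$ there is a rational $d$-form with divisor $-\sum V_j'-\sum\operatorname{div}s_i'(x)$. Its divisor on $V$ is $-\sum\operatorname{div}s_i(x)$, so it is $\Omega_{s(x)}$ up to a scalar. Define $H^d(U_{s(x)})\to\mathbb Y_x$ by restricting to the open $G$-orbit and taking residues along the $r$ divisors $V_j'$ through $Y$. The image of $\Omega_{s(x)}$ is a nonzero form on $Y$ with divisor $-D_x$, as required. $\blacksquare$

\pf{Theorem \ref{sph}} Take the arc of Lemma \ref{orbit} and put $f=s(x)+tF$. For fixed $x$ and large $|t|$, the scheme $X_f$ is a small deformation of $X_F$. So $X_f$ is nonempty and smooth of dimension $n$ for general $(x,t)$. For general $x$ we have admissible variations of mixed Hodge structure
\[
\mathbb U=\psi_tH^d(U_f),\qquad\mathbb X=\psi_tH^n(X_f)(-k),
\]
and the residue morphism $\mathbb U\to\mathbb X$. Passing to a limit is exact and preserves the ranks of the $\cF^p$. By Lemma \ref{res}, $\cF^d\mathbb U$ therefore has rank at most one, and the kernel of $\mathbb U\to\mathbb X$ has $\cF^d=0$.

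Let $j$ be the inclusion of the open set $\{f_1\cdots f_k\ne0\}$ in $V\times\A^2$, and let $j_0$ be its restriction to $t=0$. The function $t$ is smooth on this open set. So adjunction gives a morphism $\psi_tRj_*\Q\to Rj_{0*}\Q$ in the derived category of mixed Hodge modules \cite{Sa}. Since $V$ is complete, its direct image gives a morphism of variations
\[
\mathbb U_x\to H^d(U_{s(x)}).
\]
This is dual to the map which regards a compact cycle $\Gamma\subset U_{s(x)}$ as a cycle in $U_f$ for small $t$. If $\Gamma$ becomes homologous to zero there, then
\[
\int_\Gamma\Omega_{s(x)}=\lim_{t\to0}\int_\Gamma\Omega_f=0 .
\]
Hence $\Omega_{s(x)}$ lies in the image of $\mathbb U_x$. By Lemma \ref{orbit} and strictness, the composite $\mathbb U\to\mathbb Y$ is surjective on $\cF^d$. It is therefore bijective on $\cF^d$.

Now let $x\to0$. The line $\cF^d$ in the limit of $\mathbb Y$ has type $(d,d)$. Morphisms respect Deligne's bigrading, so the line $\cF^d$ in the limit of $\mathbb U$ has type $(d,d)$ too. It injects into the limit of $\mathbb X$. By Lemma \ref{two}, the type $(n,n)$ occurs in the limit of $H^n(X_f)$ along $t=x^m$ for $m\gg0$. Thus $N^n\ne0$.

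If $V$ is toric there are no colors and $Y$ is a point. So $s_i(x)$ can be taken to be the equation of $A_i$, independent of $x$. The family for any $m$ is then a base change of the family for $m=1$, and base change only multiplies $N$ by a nonzero scalar. $\blacksquare$

\subsection{The Partition Cannot Be Omitted}

The threefolds below are models of the triple covers of $\PP^3$ branched along six planes, which were studied in \cite{SXZ}. The obstruction coming from an automorphism of order three is Rohde's \cite{Ro}. What we add is their realization as complete intersections in a smooth toric variety.

\begin{theorem}\label{ex}
There is a smooth projective toric fivefold $V$, whose ray generators span a reflexive polytope, with a big and base point free divisor $L$ such that $-K_V\sim2L$ and the following holds. The smooth complete intersections of two members of $|L|$ are CY threefolds, and no family of them has maximal unipotent monodromy.
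\end{theorem}

\pf{Theorem \ref{ex}} Take the fan of $\PP^5$ with the lattice
\[
\{\nu\in\mathbb Z^6:\ \textstyle\sum\nu_i\equiv0\bmod3\}/\mathbb Z(1,\dots,1).
\]
This defines the toric triple cover $\overline V=\{w^3=x_0\cdots x_5\}$ of $\PP^5$, where $\deg w=2$. The simplex $\{\nu\ge0,\ \sum\nu_i=3\}$ has a regular unimodular triangulation \cite[Ch.~III]{KKMS}. The cones over its boundary simplices define a smooth projective toric variety $V\to\overline V$. Let $L$ be the inverse image of a hyperplane of $\PP^5$.

The section $w$ of $2L$ vanishes to order $\sum\nu_i/3=1$ along each toric divisor. So $-K_V\sim2L$, and the polytope is reflexive. The direct image of $\cO_V$ on $\PP^5$ is $\cO\oplus\cO(-2)\oplus\cO(-4)$, so $H^0(V,L)$ is spanned by the $x_i$. By Kawamata--Viehweg vanishing and the Koszul complex, a smooth complete intersection $X=\{f_1=f_2=0\}$ is connected and has $h^{1,0}=h^{2,0}=0$.

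The covering group $\mu_3$ is a subgroup of the torus of $V$, and it preserves every such $X$. The holomorphic three-form on $X$ is the residue of $w/(f_1f_2)$ times the invariant volume form of the torus. So $\mu_3$ acts on $\cF^3H^3(X)$ by a character which is not real.

If $N^3\ne0$ in some family, then $\operatorname{Gr}^W_6$ of the limit is a line defined over $\Q$. It is equivariantly isomorphic to $\cF^3$ after complexification. This is a contradiction. $\blacksquare$

\section{Comparisons}

\subsection{Relationship with Toric and Tropical Degenerations}

For nef partitions, Gross \cite{Gr} describes toric degenerations and their dual complexes in detail. Katz and Stapledon \cite{KS} compute limit Hodge numbers of toric hypersurfaces with the motivic nearby fiber. By \cite{IKMZ}, a family with a smooth tropical limit is Hodge--Tate. For projective space, Theorem \ref{flag} can be obtained from such tropical constructions. Its consequence on $p_g$ blocks of maximal size was stated for projective space, without proof, in \cite{LTY}.

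Toric degenerations of the ambient space were used for mirror symmetry of flag manifolds of type $A$ in \cite{BCKS}. With the same motivation they were constructed for all spherical varieties in \cite{AB}. The toric limit is singular in general, and our proof does not use it.

The descent through extremal weight coordinates in Lemma \ref{small} is modeled on standard monomial theory \cite{LMS,Ch}, where small weights are called weights of classical type. Iterated motivic nearby fibers were introduced in \cite{GLM}.

\subsection{Relationship with Period Integrals}

For anticanonical hypersurfaces in $G/P$, the union of the projected Richardson divisors is a candidate for a large complex structure limit \cite{HLZ,HLYY}. In \cite{HLYY} a torus with nonzero period is found in a Bott--Samelson chart. This is the essential input for the residue criterion of \cite{LTY} in the case $V=G/P$, $k=1$ of Theorem \ref{sph}. Our proof of Theorem \ref{sph} also follows the idea of \cite{LTY} of detecting the largest block by an iterated residue. We take the residue on the complement $U_f$, so no hypothesis on the singular fiber is needed.

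\subsection{Open Questions}

We have not determined the exponents in our arcs, and we make no claim about the many parameter definition of a large complex structure limit. Beyond Remark \ref{bundles}, we do not know whether Theorem \ref{flag} holds for zero loci of all globally generated homogeneous vector bundles. We also do not know whether the partition in Theorem \ref{sph} can be omitted when all the divisors are ample.

\end{document}
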